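\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Boundedness and convergence of Dini integrals]
{Boundedness and convergence of Dini integrals: a problem of Zygmund}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Problem 131 of the Scottish Book, posed by Zygmund: the Dini integral of a continuous function can be bounded and divergent almost everywhere. Its upper and lower limits can in fact be prescribed, and the critical modulus of continuity is $1/\log(1/t)$. Zygmund's question on other Dini integrals is answered, for general finite differences and monotone kernels, by a necessary and sufficient condition on the symbol.
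\end{abstract}

\maketitle

%---------------------------------------------------------------------------
\section{Introduction and main results}\label{sect1}

The \emph{truncated Dini integrals} of a locally integrable function $f:\R\to\R$ are
\begin{equation}\label{Z}
Z_hf(x):=\int_h^1\frac{f(x+t)-f(x)}{t}\,dt,\qquad 0<h\le 1 .
\end{equation}
We say that the integral is \emph{bounded} at $x$ if $\sup_h|Z_hf(x)|<\infty$, that it \emph{converges} at $x$ if $Z_hf(x)$ has a finite limit as $h\to0$, and that it \emph{diverges} at $x$ if it does not converge there. The same words will be used for other truncated integrals. A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\Omega$ on $[0,\infty)$ with $\Omega(0)=0$.

If $f(x)$ is replaced by $f(x-t)$ in \eqref{Z}, one obtains a truncated Hilbert transform, which converges almost everywhere. Integrals of Dini type behave differently. They may diverge at every point even when $f$ is continuous, as the category arguments of Mazurkiewicz (\cite{Maz}) and Kaczmarz (\cite{K}) show. That method produces unbounded integrals, and in the local theory of differentiation unboundedness is usually the only obstruction to almost everywhere convergence. The model result is the following case of the Denjoy--Young--Saks theorem (\cite[Chapter IX, \S4]{S}), which we will use twice: a continuous function $U:\R\to\R$ has a finite derivative at almost every point $x$ where
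\begin{equation}\label{DYS}
\limsup_{h\to0^+}\frac{|U(x+h)-U(x)|}{h}<\infty .
\end{equation}
Similar statements hold for generalized derivatives (\cite{MZ}, \cite{A}) and for nontangential limits of harmonic functions (\cite[Chapter VII]{St}). The existence, almost everywhere on a given set, of hypersingular integrals with power kernels of positive order was studied by Weiss and Zygmund (\cite{WZ}), Stein and Zygmund (\cite{SZ}) and Wheeden (\cite{W}). In the opposite direction, Marcinkiewicz (\cite{M}) found a Fourier series which diverges boundedly almost everywhere.

In the 1930s Zygmund entered the following two questions in the Scottish Book (\cite[Problem 131]{Mau}).
\begin{itemize}
\item[i)] Let $f$ be continuous and suppose that \eqref{Z} is bounded at every point of a set $E$ of positive measure. Can it diverge almost everywhere on $E$?
\item[ii)] What happens for other Dini integrals?
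\end{itemize}
We know of no earlier solution. Our first result answers i) in the affirmative, as one sees by taking $g_\pm\equiv\pm1$. It also shows that the upper and lower limits are subject to no relation other than the obvious one.

\begin{thm}\label{thm1}
Let $g_-\le g_+$ be measurable functions from $\R$ to $[-\infty,\infty]$. Then there exists a bounded continuous function $f:\R\to\R$ such that
$$
\liminf_{h\to0}Z_hf(x)=g_-(x),\qquad \limsup_{h\to0}Z_hf(x)=g_+(x),
$$
for almost every $x\in\R$. Moreover, given a modulus of continuity $\Omega$ with
\begin{equation}\label{modulus}
\limsup_{t\to0}\,\Omega(t)\log(1/t)=\infty,
\end{equation}
one can choose $f$ so that $|f(x)-f(y)|\le\Omega(|x-y|)$ for all $x,y\in\R$.
\end{thm}

Condition \eqref{modulus} cannot be weakened. Indeed, a pointwise estimate in the mean is enough to rule out bounded divergence.

\begin{thm}\label{thm2}
Let $f:\R\to\R$ be continuous. Then \eqref{Z} converges at almost every point $x$ at which it is bounded and
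\begin{equation}\label{mean}
\frac1h\int_0^h\big(f(x+t)-f(x)\big)\,dt=O\Big(\frac1{\log(1/h)}\Big),\qquad h\to0^+ .
\end{equation}
\end{thm}

We now turn to question ii). Let $q\ge1$, let $b_0=0,b_1,\dots,b_q$ be distinct real numbers, and let $a_0,\dots,a_q$ be real numbers with $\sum a_j=0$ and $a_j\neq0$ for $j\ge1$. Consider the difference
$$
\Delta f(x,t):=\sum_{j=0}^q a_jf(x+b_jt).
$$
Its \emph{order} is the least integer $p\ge1$ such that $\sum a_jb_j^p\ne0$. By a \emph{kernel} we mean a nonincreasing function $k:(0,1]\to(0,\infty)$ with
\begin{equation}\label{kernel}
\int_0^1k(t)\,dt=\infty,\qquad \int_0^1t^pk(t)\,dt<\infty .
\end{equation}
The associated truncated integrals and their \emph{symbol} are
\begin{equation}\label{D}
D_hf(x):=\int_h^1\Delta f(x,t)\,k(t)\,dt,\qquad
m(\xi):=\int_0^1\Big(\sum_{j=0}^qa_je^{ib_jt\xi}\Big)k(t)\,dt .
\end{equation}
Without the first condition in \eqref{kernel} the integral would converge for every continuous function, and without the second it would diverge for $f(x)=x^p$. The integrals of Dini type are those in which the value $f(x)$ is present, that is, $a_0\ne0$. We call $k$ \emph{regular} if there is a constant $C$ such that
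\begin{equation}\label{regular}
\int_h^1k(t)\,dt+\frac1{h^p}\int_0^ht^pk(t)\,dt\le C\,hk(h),\qquad 0<h\le1 .
\end{equation}
In terms of the function $1/(tk(t))$, this is the pair of conditions studied by Bari and Stechkin (\cite{BS}). The next theorem determines the Dini integrals for which boundedness implies convergence.

\begin{thm}\label{thm3}
Let $\Delta$ be a difference of order $p$ and let $k$ be a kernel. Assume that $a_0\ne0$ or that $k$ is regular. Then the following are equivalent:
\begin{itemize}
\item[$a)$] For every continuous $f$, $D_hf$ converges at almost every point where it is bounded.
\item[$b)$] The same holds for every locally integrable $f$.
\item[$c)$] There is a constant $C>0$ such that, for all sufficiently small $h>0$,
$$
C^{-1}hk(h)\le|m(1/h)|\le C\,hk(h).
$$
\end{itemize}
If these conditions fail, there is a continuous $f$ for which $D_hf$ is bounded and divergent at almost every point of $\R$.
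\end{thm}

For the two classical differences, and for power kernels, the criterion becomes explicit.

\begin{cor}\label{cor1}
Let $\Delta f(x,t)$ be either $f(x+t)-f(x)$, with $p=1$, or $f(x+t)+f(x-t)-2f(x)$, with $p=2$. Then property $a)$ of Theorem \ref{thm3} holds if and only if $k$ is regular.
\end{cor}

\begin{cor}\label{cor2}
Let $\Delta$ be any difference of order $p$ and let $k(t)=t^{-1-\alpha}$, where $0\le\alpha<p$. Put $A_\pm(\alpha):=\sum_{\pm b_j>0}a_j|b_j|^\alpha$. Then property $a)$ of Theorem \ref{thm3} fails exactly in the following cases:
\begin{itemize}
\item[i)] $\alpha=0$ and $a_0\ne0$;
\item[ii)] $\alpha$ is not an integer and $A_+(\alpha)=A_-(\alpha)=0$;
\item[iii)] $\alpha$ is a positive integer and $A_+(\alpha)=\sum_{j\ge1}a_jb_j^\alpha\log|b_j|=0$.
\end{itemize}
\end{cor}

For instance, the exceptional exponents of $f(x+4t)-2f(x+t)+f(x)$ are $\alpha=0$ and $\alpha=1/2$. For the usual differences and $\alpha>0$, Corollary \ref{cor2} is close to the results of \cite{WZ}, \cite{SZ} and \cite{W}, and we do not claim that case as new.

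Two different mechanisms lead to bounded divergence. If $a_0\neq0$ and $k$ is not regular, there are scales at which $D_h$ acts on periodic functions almost as a local operator. One can then use functions of mean zero which are constant outside a small set, in the spirit of Lusin's theorem on primitives. If $k$ is regular but the symbol is too small, a lacunary series does the job.

The proof that $c)$ implies $b)$ starts from two classical devices: desymmetrization at density points, and the splitting of a function into a smoother part and a remainder controlled by a Marcinkiewicz integral (\cite{MZ}, \cite{M}, \cite[Chapter VIII]{St}). For the smoother part we adapt a comparison of Castro, Llorente and Nicolau (\cite[Lemma 3.3]{CLN}). They showed, for power kernels and H\"older or Zygmund functions, that the truncated integral differs by a bounded term from the mean of the full integral over an interval of length about $h$; over dyadic intervals these means form a martingale. In our setting the comparison turns the boundedness of $D_hf(x)$ into condition \eqref{DYS} for an auxiliary function $U$. The lower bound on the symbol then allows us to pass from the differentiability of $U$ back to the convergence of $D_hf(x)$.

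Section \ref{sect2} gathers the estimates on kernels and symbols. The examples are built in Section \ref{sect3}, where Theorems \ref{thm1} and \ref{thm2} are proved. Theorem \ref{thm3} and its corollaries are proved in Section \ref{sect4}.

\medskip

{\bf Notation}. The letter $C$ denotes positive constants whose value may change at each occurrence. They may always depend on $\Delta$ and $k$. We write $|E|$ for the Lebesgue measure of $E$, $\|\cdot\|$ for the supremum norm on $\R$, and $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$. The symbols $D_0$ and $Z_0$ are used only when the integral over $(0,1)$ converges absolutely.

%---------------------------------------------------------------------------
\section{Auxiliary results}\label{sect2}

For $0<h\le1$ put
$$
w(h):=hk(h),\qquad K(h):=\int_h^1k(t)\,dt,\qquad M(h):=\frac1{h^p}\int_0^ht^pk(t)\,dt,
$$
and
$$
\Phi(h):=K(h)+M(h)=\int_0^1\min\{1,(t/h)^p\}\,k(t)\,dt .
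$$
Since $k$ is nonincreasing, $w\le(p+1)M$. Regularity means that $\Phi\le Cw$. Let
$$
s(\tau):=\sum_{j=0}^qa_je^{ib_j\tau},\qquad \mu:=\frac1{p!}\sum_{j=0}^qa_jb_j^p\neq0 .
$$
If $\varphi$ is smooth, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{split}
|\Delta\varphi(x,t)|&\le C\min\{\|\varphi\|,\,t^p\|\varphi^{(p)}\|\},\\
|\Delta\varphi(x,t)-\mu t^p\varphi^{(p)}(x)|&\le Ct^{p+1}\|\varphi^{(p+1)}\| .
\end{split}
\end{equation}
In particular, for $0<r\le1$,
\begin{equation}\label{absolute}
\int_0^1|\Delta\varphi(x,t)|\,k(t)\,dt\le C\,\Phi(r)\big(\|\varphi\|+r^p\|\varphi^{(p)}\|\big).
\end{equation}

\begin{lem}\label{lemkernel}
Let $k$ be a kernel.
\begin{itemize}
\item[$a)$] If $k$ is not regular, then $M/K$ or $K/M$ tends to $0$ along some sequence $h\to0$.
\item[$b)$] If $k$ is regular, there are exponents $0<\beta<\gamma<p$ such that the function defined by $\omega(r):=1/w(r)$ for $0<r\le1$ and $\omega(r):=\omega(1)r^\beta$ for $r>1$ satisfies
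\begin{equation}\label{scaling}
C^{-1}\Lambda^\beta\le\frac{\omega(\Lambda r)}{\omega(r)}\le C\Lambda^\gamma,\qquad r>0,\ \Lambda\ge1 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If the conclusion of $a)$ fails, there are $A\ge1$ and $h_0>0$ with $A^{-1}K\le M\le AK$ on $(0,h_0]$. Let $\Lambda^p=2A^2$ and $\Lambda h\le h_0$. The monotonicity of $k$ gives
$$
K(h)\le K(\Lambda h)+\Lambda w(h),\qquad M(\Lambda h)\le\Lambda^{-p}M(h)+\Lambda w(h).
$$
Hence $K(h)\le\frac12K(h)+(A+1)\Lambda w(h)$, and $\Phi\le Cw$ on $(0,h_0/\Lambda]$. On the rest of $(0,1]$ the function $\Phi$ is bounded and $w$ is bounded away from zero. So $k$ is regular.

To prove $b)$, note that $w$, $M$ and $\Phi$ are comparable. For $h\le1/2$ we also have
$$
K(h)\ge\tfrac12w(2h)\ge C^{-1}\Phi(2h)\ge C^{-1}2^{-p}\Phi(h).
$$
Now $-h\Phi'(h)=pM(h)=p\Phi(h)-pK(h)$. Therefore $-h\Phi'/\Phi$ stays in some interval $[\beta,\gamma]\subset(0,p)$ for $h\le1/2$. Integrating, and using that $\Phi$ is comparable to $1$ on $[1/2,1]$, we obtain \eqref{scaling}.
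\end{proof}

The next lemma recovers a function with spectrum in an annulus from its image under $D_0$.

\begin{lem}\label{leminverse}
Let $k$ be regular and assume that $|m(1/h)|\ge C^{-1}w(h)$ for small $h$. If $r>0$ is small enough and $\varphi$ is a Schwartz function with $\widehat\varphi$ supported in $\{1/2\le r|\xi|\le2\}$, then
$$
|\varphi(x)|^2\le C\omega(r)^2\int_\R\frac{|D_0\varphi(x-ry)|^2}{1+y^2}\,dy,\qquad x\in\R .
$$
\end{lem}

\begin{proof}
We first show that $|m'(1/h)|\le Ch\Phi(h)$. Since $|s'(\tau)|\le C|\tau|^{p-1}$, the symbol is of class $C^1$ and
$$
m'(1/h)=\int_0^1s'(t/h)\,w(t)\,dt .
$$
The integral over $(0,h)$ is at most $ChM(h)$ in modulus. On $[h,1]$ write $w=(w+K)-K$. Both $w+K$ and $K$ are nonnegative, nonincreasing and bounded by $C\Phi(h)$ there, while $s'(t/h)$ has the primitive $hs(t/h)=O(h)$. The second mean value theorem completes the estimate.

Fix a smooth function $\theta$ which equals $1$ on $\{1/2\le|\xi|\le2\}$ and is supported in $\{1/4\le|\xi|\le4\}$. Define $\eta$ by
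$$
\widehat\eta(\xi)=\frac{\theta(\xi)}{\omega(r)\,m(\xi/r)} .
$$
Recall that $m(-\xi)=\overline{m(\xi)}$. By the hypothesis, the bound on $m'$ and \eqref{scaling}, the function $\widehat\eta$ and its derivative are bounded uniformly for small $r$. Plancherel's theorem yields $\int(1+y^2)|\eta(y)|^2dy\le C$. Since $\widehat{D_0\varphi}=m\widehat\varphi$, we have
$$
\varphi(x)=\omega(r)\int_\R\eta(y)\,D_0\varphi(x-ry)\,dy,
$$
and it remains to apply the Cauchy--Schwarz inequality.
\end{proof}

When $k$ is not regular, $D_h$ is almost a local operator at suitable scales.

\begin{lem}\label{lemlocal}
Assume that $a_0\ne0$ and that $k$ is not regular. Then there exist $p_0\in\{0,p\}$, positive numbers $\ell_i\to0$, real numbers $c_i\to0$ and functions $\lambda_i:[0,1]\to[0,1]$ with $\lambda_i(0)=1$ such that
\begin{equation}\label{local}
\lim_{i\to\infty}\ \sup_{0\le h\le1}\big\|D_h\big[c_iV(\cdot/\ell_i)\big]-\lambda_i(h)V^{(p_0)}(\cdot/\ell_i)\big\|=0
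\end{equation}
for every smooth $2\pi$-periodic function $V$ of mean zero. Moreover, $|m(1/\ell_i)|/w(\ell_i)\to\infty$.

For the integral \eqref{Z} one can take $p_0=0$, any sequence $\ell_i\to0$, and $c_i=-1/\log(1/\ell_i)$.
\end{lem}

\begin{proof}
We distinguish the two cases in part $a)$ of Lemma \ref{lemkernel}. The index $i$ is omitted, and the implicit constants may depend on $V$.

\smallskip
\underline{Case 1: $M(\ell)/K(\ell)\to0$ along a sequence $\ell\to0$}. Put $h'=\max\{h,\ell\}$ and
$$
p_0=0,\qquad c=\frac1{a_0K(\ell)},\qquad\lambda(h)=\frac{K(h')}{K(\ell)} .
$$
By \eqref{taylor}, the range $h<t<h'$ contributes $O(|c|M(\ell))$ to $D_h[cV(\cdot/\ell)](x)$. In the range $h'<t<1$, the term $j=0$ of the difference contributes exactly $\lambda(h)V(x/\ell)$. Since $V$ has a bounded primitive, the second mean value theorem shows that each remaining term contributes $O(|c|\ell k(\ell))=O(|c|M(\ell))$. This proves \eqref{local}. Clearly $c\to0$ and $c\,w(\ell)\to0$. For the integral \eqref{Z} we have $a_0=-1$, $M\equiv1$ and $K(\ell)=\log(1/\ell)$, so this case applies to any sequence.

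\smallskip
\underline{Case 2: $\varepsilon:=(K(r)/M(r))^{1/2}\to0$ along a sequence $r\to0$}. Put $h'=\min\{h,r\}$ and
$$
p_0=p,\qquad\ell=\varepsilon^{-1/p}r,\qquad c=\frac{\ell^p}{\mu r^pM(r)}=\frac{\varepsilon}{\mu K(r)},\qquad
\lambda(h)=\frac1{r^pM(r)}\int_{h'}^rt^pk(t)\,dt .
$$
Then $c\to0$, and $\ell^{2p}=r^p\cdot r^pM(r)/K(r)\to0$. The range $t>r$ contributes $O(|c|K(r))=O(\varepsilon)$. By the second estimate in \eqref{taylor}, the range $h'<t<r$ contributes $\lambda(h)V^{(p)}(x/\ell)+O(r/\ell)$. This proves \eqref{local}. Also $K(r)\ge(\ell-r)k(\ell)\ge w(\ell)/2$ eventually, so again $c\,w(\ell)\to0$.

\smallskip
Finally, \eqref{local} with $V(x)=e^{ix}$ and $h=0$ gives $|c\,m(1/\ell)|\to1$ in both cases. Hence $|m(1/\ell)|/w(\ell)\to\infty$.
\end{proof}

%---------------------------------------------------------------------------
\section{Bounded divergence and proof of Theorems \ref{thm1} and \ref{thm2}}\label{sect3}

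All our examples have the form $f=\sum_{n\ge1}\varphi_n$, where each $\varphi_n$ is real, smooth and bounded together with its derivatives. We write $f_n=\varphi_1+\dots+\varphi_n$ and $f_0=0$. Starting from $h_0=1$, we choose $\varphi_1,h_1,\varphi_2,h_2,\dots$ in this order, with $0<h_n\le h_{n-1}/2$, so that
\begin{align}
&\|\varphi_n\|\le2^{-n}\quad\text{and}\quad\|D_h\varphi_n\|\le2^{-n}\quad\text{for } h_{n-1}\le h\le1,\label{choice1}\\
&\sum_{j=1}^n\|D_h\varphi_j-D_0\varphi_j\|\le2^{-n}\quad\text{for } 0<h\le h_n.\label{choice2}
\end{align}
Since $\|D_h\varphi_n\|\le CK(h)\|\varphi_n\|$, condition \eqref{choice1} holds as soon as $\|\varphi_n\|$ is small enough. By \eqref{taylor} and \eqref{kernel}, condition \eqref{choice2} holds as soon as $h_n$ is small enough. So in each construction we only need to describe $\varphi_n$, making sure that its norm can be taken arbitrarily small. The sum $f$ is bounded and continuous. Applying \eqref{choice2} to the initial terms and \eqref{choice1} to the tail, we get
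\begin{align}
\|D_hf-D_0f_{n-1}-D_h\varphi_n\|&\le3\cdot2^{-n},\qquad h_n\le h\le h_{n-1},\label{glue1}\\
\|D_{h_n}f-D_0f_n\|&\le2\cdot2^{-n}.\label{glue2}
\end{align}

For each $n$ fix a real smooth $2\pi$-periodic function $v_n$ of mean zero such that $\{v_n\ne1\}\cap[0,2\pi]$ has measure at most $2^{-n}$. If $0<\ell_n\le1$ and $J$ is a bounded interval, the set of $x\in J$ with $v_n(x/\ell_n)\ne1$ has measure at most $(|J|+1)2^{-n}$. By the Borel--Cantelli lemma, almost every $x\in\R$ satisfies
\begin{equation}\label{BC}
v_n(x/\ell_n)=1\quad\text{for all sufficiently large } n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $D_h=Z_h$. Fix $\Omega$ satisfying \eqref{modulus}. Take real functions $\zeta_n\in C_c^\infty(\R)$ such that $\zeta_{2n}\to g_+$ and $\zeta_{2n+1}\to g_-$ almost everywhere. Suppose that $f_{n-1}\in C_c^\infty(\R)$ and $h_{n-1}$ have been chosen. Then $\rho_n:=\zeta_n-Z_0f_{n-1}$ belongs to $C_c^\infty(\R)$. For $0<\ell<1$ put
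$$
V_\ell(x):=-\frac{v_n(x/\ell)}{\log(1/\ell)},\qquad\varphi_n:=\rho_nV_\ell .
$$
We have
$$
|Z_h\varphi_n(x)-\rho_n(x)Z_hV_\ell(x)|
=\Big|\int_h^1\frac{\rho_n(x+t)-\rho_n(x)}t\,V_\ell(x+t)\,dt\Big|\le\|\rho_n'\|\,\|V_\ell\|,
$$
which tends to $0$ with $\ell$. Also, with $C_n$ independent of $\ell$,
$$
|\varphi_n(x)-\varphi_n(y)|\le\frac{C_n\min\{1,|x-y|/\ell\}}{\log(1/\ell)}\le\frac{C_n\,\Omega(|x-y|)}{\Omega(\ell)\log(1/\ell)},
$$
because $\Omega$ is concave and nondecreasing. Apply Lemma \ref{lemlocal} along a sequence for which $\Omega(\ell)\log(1/\ell)\to\infty$. We find $\ell=\ell_n$ such that \eqref{choice1} holds, $|\varphi_n(x)-\varphi_n(y)|\le2^{-n}\Omega(|x-y|)$, and
\begin{equation}\label{block}
\|Z_h\varphi_n-\lambda_n(h)\,\rho_n\,v_n(\cdot/\ell_n)\|\le2^{-n},\qquad0\le h\le1,
\end{equation}
for some $\lambda_n:[0,1]\to[0,1]$ with $\lambda_n(0)=1$. This defines $f$, and $f$ has the required modulus of continuity.

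Let $x$ satisfy \eqref{BC} and let $n$ be large. Taking $h=0$ in \eqref{block} we get $|Z_0f_n(x)-\zeta_n(x)|\le2^{-n}$. The same holds for $n-1$, so $\rho_n(x)=\zeta_n(x)-\zeta_{n-1}(x)+O(2^{-n})$. Now \eqref{glue1} and \eqref{block} give
$$
Z_hf(x)=(1-\lambda_n(h))\,\zeta_{n-1}(x)+\lambda_n(h)\,\zeta_n(x)+O(2^{-n}),\qquad h_n\le h\le h_{n-1},
$$
while \eqref{glue2} gives $Z_{h_n}f(x)=\zeta_n(x)+O(2^{-n})$. Therefore $Z_hf(x)$ has the same upper and lower limits as the sequence $\zeta_n(x)$. These are $g_+(x)$ and $g_-(x)$ for almost every $x$.
\end{proof}

The same scheme gives the negative part of Theorem \ref{thm3}.

\begin{lem}\label{lemexample}
Assume that $a_0\ne0$ or that $k$ is regular, and that condition $c)$ of Theorem \ref{thm3} fails. Then there is a continuous $f$ such that $D_hf$ is bounded and divergent at almost every point.
\end{lem}

\begin{proof}
Suppose first that $k$ is not regular, so that $a_0\ne0$. Apply Lemma \ref{lemlocal} to the periodic function $V$ of mean zero with $V^{(p_0)}=(-1)^nv_n$. We obtain $\varphi_n$, of arbitrarily small norm, such that
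$$
\|D_h\varphi_n-(-1)^n\lambda_n(h)\,v_n(\cdot/\ell_n)\|\le2^{-n},\qquad0\le h\le1,
$$
where $\ell_n\le1$, $0\le\lambda_n\le1$ and $\lambda_n(0)=1$. If $x$ satisfies \eqref{BC}, then for large $n$ we have $|D_0\varphi_n(x)-(-1)^n|\le2^{-n}$ and $\sup_h|D_h\varphi_n(x)|\le2$. Thus the sequence $D_0f_n(x)$ is bounded and has no limit. By \eqref{glue1}, $D_hf$ is bounded at $x$, and by \eqref{glue2} it diverges at $x$.

Suppose now that $k$ is regular. By \eqref{absolute}, $|m(1/h)|\le C\Phi(h)\le Cw(h)$, so it is the lower bound in $c)$ that fails. Since $\omega(r)\to0$ as $r\to0$, we can take
$$
\varphi_n(x):=\omega(\ell_n)\cos(x/\ell_n),\qquad\text{where }\ \ell_n\le2^{-n}\ \text{ and }\ \omega(\ell_n)|m(1/\ell_n)|\le2^{-n}.
$$
Then $\|D_0\varphi_n\|\le2^{-n}$, and $\|D_h\varphi_n\|\le C$ by \eqref{absolute}. So \eqref{glue1} shows that $D_hf(x)$ is bounded uniformly in $x$ and $h$.

Fix $0<\tau_0\le1$ such that $\re\big(s(\tau)/(i^p\mu)\big)\ge\tau^p/2$ for $0<\tau\le\tau_0$, and put $t_n=\tau_0\ell_n$. Then $D_{t_n}\varphi_n(x)=\re(z_ne^{ix/\ell_n})$, where
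$$
z_n=\omega(\ell_n)\Big(m(1/\ell_n)-\int_0^{t_n}s(t/\ell_n)k(t)\,dt\Big).
$$
Since $k(t)\ge k(\ell_n)$ in the last integral,
$$
\|D_{t_n}\varphi_n\|=|z_n|\ge\frac{|\mu|\tau_0^{p+1}}{2(p+1)}-2^{-n}.
$$
On the other hand, \eqref{choice1} and \eqref{choice2} give $\|D_h\varphi_n\|\le2^{1-n}$ for $h\notin[h_n,h_{n-1}]$. Hence $t_n\in[h_n,h_{n-1}]$ for large $n$, and \eqref{glue1} and \eqref{glue2} yield
$$
D_{t_n}f(x)-D_{h_{n-1}}f(x)=\re(z_ne^{ix/\ell_n})+O(2^{-n}).
$$
If $D_hf$ converged on a bounded set $X$ of positive measure, the integral of $(\re(z_ne^{ix/\ell_n}))^2$ over $X$ would tend to $0$ by bounded convergence. But by the Riemann--Lebesgue lemma this integral equals $|z_n|^2(|X|/2+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $F$ be a primitive of $f$ and put
$$
U(x):=Z_0F(x)=\int_\R f(x+t)L(t)\,dt,
$$
where $L(t)=\log(1/t)$ on $(0,1)$ and $L=0$ elsewhere. Fix $x$, write $\vartheta(t)=f(x+t)-f(x)$, and let $Y(h)$ be the left hand side of \eqref{mean}. Then
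$$
U(x+h)-U(x)=\int_0^{1+h}\vartheta(t)\big(L(t-h)-L(t)\big)\,dt .
$$
Define $\kappa\in L^1(0,\infty)$ by $\kappa(\tau)=\log\tau$ for $\tau<1$ and $\kappa(\tau)=-\log(1-1/\tau)-1/\tau$ for $\tau>1$. For $0<h<1/2$, the factor $L(t-h)-L(t)$ equals $\log h+\kappa(t/h)$ on $(0,h)$, equals $h/t+\kappa(t/h)$ on $(h,1)$, and is $O(h)$ on $(1,1+h)$. By dominated convergence, $\int_0^{1/h}\vartheta(h\tau)\kappa(\tau)\,d\tau\to0$. Hence
\begin{equation}\label{logcompar}
\frac{U(x+h)-U(x)}h=Z_hf(x)-Y(h)\log(1/h)+o(1),\qquad h\to0^+ .
\end{equation}
Thus \eqref{DYS} holds at every point considered in the theorem, and $U$ is differentiable at almost all of them.

It remains to show that $Z_hf(x)\to U'(x)$ whenever $U$ is differentiable at $x$. Put $h=e^{-\sigma}$ and $W(\sigma)=Y(1)+\int_0^\sigma Y(e^{-\tau})\,d\tau$. Since $\vartheta(t)=(tY(t))'$, integration by parts gives $Z_hf(x)=W(\sigma)-Y(h)$. Here $Y(h)=W'(\sigma)\to0$, so \eqref{logcompar} reads $W(\sigma)-\sigma W'(\sigma)\to U'(x)$. In other words,
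$$
\Big(\frac{W(\sigma)}\sigma\Big)'=-\frac{U'(x)+o(1)}{\sigma^2},\qquad\sigma\to\infty .
$$
As $W(\sigma)/\sigma\to0$, integration over $(\sigma,\infty)$ gives $W(\sigma)\to U'(x)$, as required.
\end{proof}

The proof also shows that an exceptional null set is unavoidable in Theorem \ref{thm1} when $g_\pm\equiv\pm1$. If $f$ is continuous and $Z_hf$ is bounded at every point, then by Baire's theorem it is uniformly bounded on some interval. Since $(Z_hF)'=Z_hf$, the function $U$ is Lipschitz on that interval, and so $Z_hf$ converges almost everywhere there.

%---------------------------------------------------------------------------
\section{Reduction to a differentiability problem (Proof of Theorem \ref{thm3})}\label{sect4}

In the lemmas of this section $k$ is regular, $\omega$ is as in Lemma \ref{lemkernel} with $\omega(0):=0$, $f:\R\to\R$ is locally integrable, and $F$ is an indefinite integral of $f$. We write $r_n=2^{-n}$ and
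$$
e(x,r):=\min_{\deg P\le p}\ \max_{|y-x|\le r}|F(y)-P(y)|,
$$
where $P$ runs over real polynomials. We begin by removing the particular difference $\Delta$ from the hypothesis.

\begin{lem}\label{lemdesym}
At almost every point $x$ where $D_hf$ is bounded, $e(x,r)=O(r\omega(r))$ as $r\to0$.
\end{lem}

\begin{proof}
Fix a positive integer $A$ and consider the measurable set $E=\{x:\sup_h|D_hf(x)|\le A\}$. It is enough to prove the estimate at each density point of $E$. We may assume that this point is $0$, and we write $e(r)=e(0,r)$.

Let $x\in E$ and $0<h<t\le1$. Since $1/k$ is positive and nondecreasing, the second mean value theorem gives $|\int_h^t\Delta f(x,\tau)\,d\tau|\le2A/k(t)$. Letting $h\to0$, we obtain
\begin{equation}\label{integrated}
\Big|a_0tf(x)+\sum_{j=1}^q\frac{a_j}{b_j}\big(F(x+b_jt)-F(x)\big)\Big|\le2At\omega(t).
\end{equation}

Let $\Lambda\ge2$ be a parameter, let $r$ be small and put $R=\Lambda r$. The constants $C$ below, and those implicit in $O(\cdot)$, do not depend on $\Lambda$. Let $J=[-2,-1]$ if $b_1>0$ and $J=[1,2]$ if $b_1<0$. For $|y|\le r$ and $x\in RJ$, the number $t=(y-x)/b_1$ lies in $(0,3R/|b_1|]$. With $c_j=b_j/b_1$ and $L=2+3\max|c_j|$ we have
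$$
x+b_jt=c_jy+(1-c_j)x\in[-LR,LR].
$$
Note that $c_1=1$ and $c_j\ne1$ for $j\ge2$. Choose $P$ of degree at most $p$ so that $H=F-P$ satisfies $|H|\le e(LR)$ on $[-LR,LR]$. For $x\in E\cap RJ$ and $|y|\le r$, estimate \eqref{integrated} becomes
\begin{equation}\label{solved}
H(y)+\sum_{j=2}^q\frac{a_jb_1}{a_1b_j}H\big(c_jy+(1-c_j)x\big)=Q_x(y)+O(AR\omega(R)).
\end{equation}
Here $Q_x$ is a polynomial of degree at most $p$ whose coefficients are locally integrable functions of $x$.

Fix a smooth $\theta\ge0$ supported in $J$ with $\int\theta=1$, and put $\theta_R=R^{-1}\theta(\cdot/R)$. Since $0$ is a density point, $\delta(R):=\int_{\R\setminus E}\theta_R$ tends to $0$ with $R$. Multiply \eqref{solved} by $\theta_R(x)$ and integrate over $x\in E$. The first term gives $(1-\delta(R))H(y)$, and $Q_x$ gives a polynomial of degree at most $p$. Up to an error $O(\delta(R)e(LR))$, the term with index $j\ge2$ gives a fixed multiple of
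$$
\int_\R H\big(c_jy+(1-c_j)x\big)\theta_R(x)\,dx=\frac1{|1-c_j|}\int_{-LR}^{LR}H(z)\,\theta_R\Big(\frac{z-c_jy}{1-c_j}\Big)dz .
$$
The derivative of order $p+1$ of the right hand side with respect to $y$ is $O(R^{-p-1}e(LR))$. So on $[-r,r]$ this function is within $C\Lambda^{-p-1}e(LR)$ of its Taylor polynomial of degree $p$. Altogether, for small $r$,
$$
e(r)\le C\big(\Lambda^{-p-1}+\delta(\Lambda r)\big)e(L\Lambda r)+CA\Lambda r\,\omega(\Lambda r).
$$
By \eqref{scaling}, the ratio $\varrho(r)=e(r)/(r\omega(r))$ satisfies
$$
\varrho(r)\le C\big(\Lambda^{\gamma-p}+\Lambda^{1+\gamma}\delta(\Lambda r)\big)\varrho(L\Lambda r)+CA\Lambda^{1+\gamma}.
$$
Since $\gamma<p$, we can fix first $\Lambda$ and then $r_*>0$ so that this holds for $r\le r_*$ with the coefficient of $\varrho(L\Lambda r)$ at most $1/2$. As $\varrho$ is bounded on $[r_*,L\Lambda r_*]$, iteration shows that it is bounded on $(0,r_*]$.
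\end{proof}

For the next four lemmas we fix a number $A$ and a nonempty compact set $X\subset\R$ such that
\begin{equation}\label{uniform}
e(x,r)\le Ar\omega(r),\qquad x\in X,\ 0<r\le5 .
\end{equation}
We write $d(y)$ for the distance from $y$ to $X$. Constants may now also depend on $f$, $A$ and $X$.

\begin{lem}\label{lemsplit}
There is a decomposition $F=F_0+G+B$, where $F_0$ is smooth and:
\begin{itemize}
\item[$a)$] $G$ is a compactly supported $C^1$ function, and $G=\sum_{n\ge0}H_n$ with $H_n$ smooth and $\|H_n^{(l)}\|\le C_l\,r_n^{1-l}\omega(r_n)$ for all $l\ge0$.
\item[$b)$] On each bounded set, $|B(y)|\le Cd(y)\,\omega(d(y))$.
\end{itemize}
\end{lem}

\begin{proof}
Take a real $\theta\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,p$. Put $F_n=r_n^{-1}\theta(\cdot/r_n)*F$. This convolution reproduces polynomials of degree at most $p$. If $d(y)\le4r_n$, we apply \eqref{uniform} with $r=5r_n$ at a point of $X$ nearest to $y$ and subtract the corresponding polynomial from $F$. This gives
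\begin{equation}\label{mollify}
|F(y)-F_n(y)|\le Cr_n\omega(r_n),\qquad|(F_{n+1}-F_n)^{(l)}(y)|\le C_l\,r_n^{1-l}\omega(r_n).
\end{equation}
Choose smooth functions $0\le\chi_n\le1$ with $\chi_n=1$ on $\{d\le r_n\}$, $\chi_n=0$ on $\{d\ge2r_n\}$ and $\|\chi_n^{(l)}\|\le C_lr_n^{-l}$. Define $H_n=\chi_n(F_{n+1}-F_n)$ and $G=\sum H_n$. Then $a)$ follows from \eqref{mollify} and from $\sum\omega(r_n)<\infty$.

The remainder $B=\sum(1-\chi_n)(F_{n+1}-F_n)$ vanishes on $X$. If $r_N<d(y)\le2r_N$ for some $N\ge0$, then
$$
B(y)=(1-\chi_N(y))\big(F_{N+1}(y)-F_N(y)\big)+F(y)-F_{N+1}(y),
$$
and $b)$ follows from \eqref{mollify} and \eqref{scaling}. Where $d>2$, it follows from the continuity of $B$.
\end{proof}

Accordingly we write $f=F_0'+g+f_*$, where $g=G'$ and $B$ is an indefinite integral of $f_*$.

\begin{lem}\label{lembad}
$D_hf_*$ converges at almost every point of $X$.
\end{lem}

\begin{proof}
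By Lemma \ref{lemsplit}, $B'(x)=0$ at every $x\in X$, so $f_*=0$ almost everywhere on $X$. Let $\nu$ be the positive measure on $(0,1]$ such that $\nu([t,1])=k(t)$ for all but countably many $t$. By \eqref{scaling}, $\nu([t,1])\le k(t/2)\le C/(t\omega(t))$ for every $t$. If $f_*(x)=0$, Fubini's theorem gives
\begin{equation}\label{parts}
D_hf_*(x)=\sum_{j=1}^q\frac{a_j}{b_j}\Big(\int_{[h,1]}B(x+b_jt)\,d\nu(t)-B(x+b_jh)\,\nu([h,1])\Big).
\end{equation}
At a density point $x$ of $X$ we have $d(x+b_jh)=o(h)$. Hence $B(x+b_jh)=o(h\omega(h))$, and the last term in \eqref{parts} tends to $0$. Next, if $y-b_jt\in X$ then $t\ge d(y)/|b_j|$. Therefore
$$
\int_X\int_{(0,1]}|B(x+b_jt)|\,d\nu(t)\,dx\le\int_{\{0<d\le|b_j|\}}|B(y)|\,\nu\big([d(y)/|b_j|,1]\big)\,dy .
$$
The last integrand is bounded, by Lemma \ref{lemsplit} and \eqref{scaling}, and so is the domain of integration. Thus the integrals in \eqref{parts} have finite limits for almost every $x\in X$.
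\end{proof}

We turn to $g$. Fix a real Schwartz function $\phi$ such that $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Put $\phi_n=r_n^{-1}\phi(\cdot/r_n)$, $\psi_0=\phi_0$ and $\psi_n=\phi_n-\phi_{n-1}$ for $n\ge1$. Define the Schwartz functions
$$
G_n:=\psi_n*G,\qquad g_n:=G_n' .
$$
All the moments of $\psi_n$ vanish when $n\ge1$, so Lemma \ref{lemsplit} gives
$$
\|\psi_n*H_j\|\le Cr_j\omega(r_j)\min\{1,(r_n/r_j)^{p+1}\},\qquad n,j\ge0 .
$$
We sum in $j$, using \eqref{scaling} and $\gamma<p$, and then apply Bernstein's inequality. The result is
\begin{equation}\label{LP}
\|G_n^{(l)}\|\le C_l\,r_n^{1-l}\omega(r_n),\qquad l\ge0 .
\end{equation}
In particular $G=\sum G_n$ and $g=\sum g_n$ uniformly. By \eqref{absolute} and regularity,
\begin{equation}\label{pieces}
\int_0^1|\Delta G_n^{(l)}(x,t)|\,k(t)\,dt\le C_l\,r_n^{1-l}.
\end{equation}
Hence $U:=D_0G$ is given by an absolutely convergent integral and is bounded and continuous. Moreover $U=\sum U_n$, where $U_n:=D_0G_n=\psi_n*U$, and $u_n:=U_n'=D_0g_n$. Put
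$$
S_N:=\sum_{n=0}^Nu_n=\phi_N'*U,\qquad I_n(x):=\int_0^1|\Delta g_n(x,t)|\,k(t)\,dt .
$$
Observe that
$$
\frac{U(x+h)-U(x)}h=\int_0^1\Big(\frac1h\int_x^{x+h}\Delta g(y,t)\,dy\Big)k(t)\,dt .
$$
These are the means considered in \cite{CLN} for power kernels, and part $b)$ below extends \cite[Lemma 3.3]{CLN} to regular kernels.

\begin{lem}\label{lemcompar}
Let $x\in\R$, $r_{N+1}<h\le r_N$ and $\delta=\min\{\beta,p-\gamma\}$. Then:
\begin{itemize}
\item[$a)$] $\displaystyle|D_hg(x)-S_N(x)|\le\sum_{n\ge0}\min\{I_n(x),\,C2^{-\delta|n-N|}\}$.
\item[$b)$] $\displaystyle\Big|D_hg(x)-\frac{U(x+h)-U(x)}h\Big|\le C$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{taylor}, \eqref{LP}, regularity and \eqref{scaling},
\begin{align}
\int_0^\tau|\Delta g_n(x,t)|\,k(t)\,dt&\le C\omega(r_n)(\tau/r_n)^pM(\tau)\le C(\tau/r_n)^{p-\gamma},&&0<\tau\le r_n,\label{small}\\
\int_\tau^1|\Delta g_n(x,t)|\,k(t)\,dt&\le C\omega(r_n)K(\tau)\le C(r_n/\tau)^\beta,&&r_n\le\tau\le1.\label{large}
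\end{align}
Now write
$$
D_hg-S_N=\sum_{n\le N}(D_hg_n-D_0g_n)+\sum_{n>N}D_hg_n .
$$
The term with index $n$ is at most $I_n(x)$ in modulus. It is also at most $C2^{-\delta|n-N|}$, by \eqref{small} or \eqref{large} with $\tau=h$. This proves $a)$.

By \eqref{pieces}, $\|U_n\|\le Cr_n$ and $\|U_n''\|\le C/r_n$. Hence
$$
\Big|\frac{U(x+h)-U(x)}h-S_N(x)\Big|\le C\sum_{n\le N}\frac h{r_n}+C\sum_{n>N}\frac{r_n}h\le C,
$$
and $b)$ follows from $a)$.
\end{proof}

So far the symbol has played no role in this section. Its lower bound is what makes the error tend to zero at points of differentiability.

\begin{lem}\label{lemtauber}
Assume that $|m(1/h)|\ge C^{-1}w(h)$ for small $h$. If $U$ is differentiable at $x$, then $D_hg(x)\to U'(x)$ as $h\to0$.
\end{lem}

\begin{proof}
Since $U$ is bounded, we can write $U(x+z)=U(x)+U'(x)z+z\varepsilon(z)$, where $\varepsilon$ is bounded on $\R$ and $\varepsilon(z)\to0$ as $z\to0$. Convolution with $\phi_n'$ sends an affine function to its slope. Therefore
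$$
S_n(x+r_ny)-U'(x)=\int_\R\phi'(y-z)\,z\,\varepsilon(r_nz)\,dz,
$$
which tends to $0$ locally uniformly in $y$. Thus $S_n(x)\to U'(x)$, and $u_n(x+r_ny)\to0$ locally uniformly in $y$. Since $\|u_n\|\le C$ by \eqref{pieces}, Lemma \ref{leminverse} applied to $\varphi=g_n$ and $r=r_n$ shows that
\begin{equation}\label{littleo}
\frac{g_n(x+r_ny)}{\omega(r_n)}\longrightarrow0\quad\text{locally uniformly in } y .
\end{equation}
Fix $\Lambda>1$ and let $b=\max|b_j|$. For large $n$, split the integral $I_n(x)$ at $r_n/\Lambda$ and $\Lambda r_n$. By \eqref{small} and \eqref{large},
$$
I_n(x)\le C\Lambda^{-\delta}+CK(r_n/\Lambda)\sup_{|y|\le b\Lambda}|g_n(x+r_ny)| .
$$
Here $K(r_n/\Lambda)\le C\Lambda^\gamma/\omega(r_n)$, so the last term tends to $0$ by \eqref{littleo}. As $\Lambda$ is arbitrary, $I_n(x)\to0$. By dominated convergence in the variable $n-N$, the sum in part $a)$ of Lemma \ref{lemcompar} tends to $0$ as $N\to\infty$. Hence $D_hg(x)$ has the same limit as $S_N(x)$.
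\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Clearly $b)$ implies $a)$. Lemma \ref{lemexample} shows that $a)$ implies $c)$, and it also gives the last assertion of the theorem.

Assume $c)$. Then $k$ is regular, either by hypothesis or by Lemma \ref{lemlocal}. Let $f$ be locally integrable and let $E$ be the set where $D_hf$ is bounded. For a positive integer $A$, let $X_A$ be the set of $x\in[-A,A]$ such that $e(x,r)\le Ar\omega(r)$ for $0<r\le5$. Since $e(x,r)$ is continuous in $x$, this set is compact. By Lemma \ref{lemdesym}, the sets $X_A$ cover almost all of $E$.

Fix a nonempty $X=X_A$ and decompose $f=F_0'+g+f_*$ as above. The integral $D_hF_0'$ converges everywhere, because $F_0$ is smooth. By Lemma \ref{lembad}, $D_hf_*$ converges almost everywhere on $X$. So $D_hg$ is bounded at almost every point of $E\cap X$. By Lemma \ref{lemcompar}, the function $U$ satisfies \eqref{DYS} at those points, and hence it is differentiable at almost all of them. Lemma \ref{lemtauber} now shows that $D_hg$, and with it $D_hf$, converges almost everywhere on $E\cap X$. This proves $b)$.
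\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For both differences $a_0\ne0$ and $-\re s(\tau)\ge1-\cos\tau\ge0$. Thus
$$
|m(1/h)|\ge k(h)\int_0^h\big(1-\cos(t/h)\big)\,dt\ge C^{-1}w(h),
$$
and the lower bound in $c)$ always holds. The upper bound holds when $k$ is regular, by \eqref{absolute}, and fails otherwise, by Lemma \ref{lemlocal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\alpha=0$. Then $k$ is not regular, so if $a_0\ne0$ property $a)$ fails by Lemmas \ref{lemlocal} and \ref{lemexample}. If $a_0=0$, then $A_-(0)=-A_+(0)$. For continuous $f$, the substitutions $t\mapsto t/|b_j|$ show that
$$
D_hf(x)-A_+(0)\int_h^1\frac{f(x+t)-f(x-t)}t\,dt
$$
has a finite limit at every point. So $a)$ follows from the almost everywhere existence of the Hilbert transform.

Let $0<\alpha<p$. Then $k$ is regular and $m(1/h)=c(\alpha)h^{-\alpha}+O(1)$, where
$$
c(\alpha):=\int_0^\infty s(\tau)\,\tau^{-1-\alpha}\,d\tau .
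$$
By Theorem \ref{thm3}, property $a)$ fails if and only if $c(\alpha)=0$. For $0<\alpha<1$ and real $b\ne0$ we have $\int_0^\infty(e^{ib\tau}-1)\tau^{-1-\alpha}d\tau=\Gamma(-\alpha)(-ib)^\alpha$, with the principal branch. Since $c$ is analytic in the strip $0<\re\alpha<p$, it follows that
$$
c(\alpha)=\Gamma(-\alpha)T(\alpha),\qquad T(\alpha):=\sum_{j=1}^qa_j(-ib_j)^\alpha=e^{-i\pi\alpha/2}A_+(\alpha)+e^{i\pi\alpha/2}A_-(\alpha),
$$
at all noninteger points of the strip. If $\alpha$ is real and not an integer, the numbers $e^{\pm i\pi\alpha/2}$ are linearly independent over $\R$, and we obtain ii). If $\alpha$ is an integer, then $\Gamma$ has a simple pole at $-\alpha$ and $T(\alpha)=0$. So $c(\alpha)$ is a nonzero multiple of
$$
T'(\alpha)=(-i)^\alpha\Big(\sum_{j=1}^qa_jb_j^\alpha\log|b_j|-i\pi A_+(\alpha)\Big),
$$
where we used that $\sum a_jb_j^\alpha=0$. This gives iii).
\end{proof}

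\begin{thebibliography}{CLN}

\bibitem[A]{A} J. M. Ash, \emph{Generalizations of the Riemann derivative}, Trans. Amer. Math. Soc. 126 (1967), 181--199.

\bibitem[BS]{BS} N. K. Bari and S. B. Stechkin, \emph{Best approximations and differential properties of two conjugate functions} (Russian), Trudy Moskov. Mat. Obshch. 5 (1956), 483--522.

\bibitem[CLN]{CLN} A. J. Castro, J. G. Llorente and A. Nicolau, \emph{Oscillation of generalized differences of H\"older and Zygmund functions}, J. Geom. Anal. 28 (2018), 1665--1686.

\bibitem[K]{K} S. Kaczmarz, \emph{Integrale vom Dinischen Typus}, Studia Math. 3 (1931), 189--199.

\bibitem[M]{M} J. Marcinkiewicz, \emph{Sur les s\'eries de Fourier}, Fund. Math. 27 (1936), 38--69.

\bibitem[MZ]{MZ} J. Marcinkiewicz and A. Zygmund, \emph{On the differentiability of functions and summability of trigonometrical series}, Fund. Math. 26 (1936), 1--43.

\bibitem[Mau]{Mau} R. D. Mauldin (ed.), \emph{The Scottish Book}, 2nd edition, Birkh\"auser, 2015.

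\bibitem[Maz]{Maz} S. Mazurkiewicz, \emph{Sur l'int\'egrale $\int_0^1\frac{f(x+t)+f(x-t)-2f(x)}{t}\,dt$}, Studia Math. 3 (1931), 114--118.

\bibitem[S]{S} S. Saks, \emph{Theory of the Integral}, 2nd edition, Monografie Matematyczne 7, Warszawa--Lw\'ow, 1937.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[SZ]{SZ} E. M. Stein and A. Zygmund, \emph{On the fractional differentiability of functions}, Proc. London Math. Soc. (3) 14A (1965), 249--264.

\bibitem[WZ]{WZ} M. Weiss and A. Zygmund, \emph{On the existence of conjugate functions of higher order}, Fund. Math. 48 (1960), 175--187.

\bibitem[W]{W} R. L. Wheeden, \emph{On hypersingular integrals and certain spaces of locally differentiable functions}, Trans. Amer. Math. Soc. 146 (1969), 211--230.

\end{thebibliography}

\end{document}
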